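\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qst}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lie}{\mathcal L}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Exp}{Exp}

\begin{document}

\title[Topology change in vacuum]{Topology change in vacuum: Einstein metrics on $\Spin(1,n)_0$-Lorentzian cobordisms}
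\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\emph{Abstract:} We show that the vacuum Einstein equations allow the topology of space to change. For every $\Lambda\in\R$ we construct a compact, time-oriented, spin Lorentzian 4-manifold with $\Ric(g)=\Lambda g$ whose boundary is spacelike and consists of an initial 3-sphere and a final lens space $L(9,4)$. The generic condition therefore cannot be removed from Tipler's theorem, even in vacuum. Ricci-flat examples follow in all higher dimensions. For disjoint unions of 3-spheres, the selection rule of Gibbons-Hawking is the only obstruction to a vacuum spin cobordism.

\tableofcontents

\section{Introduction}

A change in the topology of a closed universe is modelled by a compact spacetime whose boundary consists of an initial and a final spacelike hypersurface. This paper concerns such spacetimes when they also solve the field equations.

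\begin{definition}\label{D:cob}
Let $N_1$ and $N_2$ be closed $n$-manifolds. A vacuum Lorentzian cobordism from $N_1$ to $N_2$ with constant $\Lambda$ is a pair $((M;N_1,N_2),g)$ in which

(A) $M$ is a compact $(n+1)$-manifold with $\partial M=N_1\sqcup N_2$,

(B) $g$ is a smooth non-degenerate Lorentzian metric on $M$ with a timelike vector field that points inwards along $N_1$ and outwards along $N_2$,

(C) $\partial M$ is spacelike, and

(D) $\Ric(g)=\Lambda g$.

If Item (D) is omitted we drop the word vacuum. If $M$ is spin we speak of a $\Spin(1,n)_0$-Lorentzian cobordism.
\end{definition}

Items (A)--(C) are well understood. Reinhart \cite{Rei} and Sorkin \cite{Sor} determined when a Lorentzian cobordism exists. Gibbons-Hawking \cite{GH} found the additional selection rule imposed by a spin structure for $n=3$, and Smirnov-Torres \cite{ST} found it for every $n$. These results say which transitions are kinematically possible.

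The general results on Item (D) are negative. Geroch \cite{Ger1} showed that topology change forces closed timelike curves. Tipler \cite{Tip} excluded it altogether under the null energy condition and the generic condition; see also Borde \cite{Bor}, Larsson \cite{Lar} and Minguzzi \cite{Min}. This is often summarized by saying that Einstein's equations forbid topology change, and for $n=2$ and $\Lambda\le0$ Mess \cite{Mes} proved that statement with no genericity assumption. In the other direction, Nardmann \cite{Nar} obtained topology change under the dominant energy condition by giving up Item (C). There are also exact solutions in which one end is empty, such as the quotient of de Sitter space considered by Gott-Li \cite{GL}. We know of no earlier vacuum Lorentzian cobordism between non-empty connected manifolds that are not homeomorphic.

The purpose of this paper is to construct such cobordisms. Our main result is Theorem \ref{T:main} in Section \ref{S:exist}. For every $\Lambda$ and every $p\ge1$, it provides a vacuum $\Spin(1,3)_0$-Lorentzian cobordism from $L(p,1)$ to $L(9p,3p+1)$. The case $p=1$, $\Lambda=0$ is a Ricci-flat spacetime in which a 3-sphere turns into a lens space with fundamental group $\Z/9$. Higher dimensions are treated in Section \ref{S:cor}. In Section \ref{S:spheres} we show that $k_1$ copies of $S^3$ can turn into $k_2$ copies in a vacuum spin spacetime exactly when the rule of Gibbons-Hawking permits it.

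The region in which the topology changes is stationary, with periodic time. Up to finite covers, its orbit space is an almost flat 3-torus containing a crystal of small Taub-NUT holes with masses of both signs. A hole of negative mass still has a regular horizon if its NUT charge is non-zero. The stresses in the crystal are balanced by a uniform twist field, and each hole leads through its horizon to one boundary component of $M$.

Several ingredients are classical: the reduction to a harmonic map \cite{Ger2}, Misner's periodic time \cite{Mis}, DeTurck's gauge \cite{DeT}, and the removal of gluing obstructions by balancing \cite{Kap}. The closest gluing constructions that we know are Foscolo's hyperk\"ahler metrics over a punctured 3-torus \cite{Fos}, and the insertion of black holes into spacetimes with $\Lambda>0$ by Hintz \cite{Hin} and, in the static case, by LeFloch-Rozoy \cite{LR}. We do not use their results.

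Manifolds are smooth and Hausdorff, and lens spaces are considered without a preferred orientation. A H\"older exponent $\alpha\in(0,1)$ is fixed throughout, and $\Delta=\tr\nabla^2$.

\section{Preliminaries and background results}

This section recalls the known obstructions and sets up the equations that we will solve.

\subsection{Obstructions to topology change}

For a closed 3-manifold $N$, the Kervaire semi-characteristic is
\[\hat\chi_{\Z/2}(N)=\dim H^0(N;\Z/2)+\dim H^1(N;\Z/2)\bmod2.\]

\begin{theorem}\label{T:GH}
Gibbons-Hawking \cite{GH}; see also \cite{ST}. Two closed orientable 3-manifolds are joined by a $\Spin(1,3)_0$-Lorentzian cobordism if and only if their Kervaire semi-characteristics agree.
\end{theorem}

The null generic condition asks that every inextendible null geodesic contain a point at which its tangent $v$ satisfies $v^cv^dv_{[a}R_{b]cd[e}v_{f]}\ne0$.

\begin{theorem}\label{T:Tip}
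Tipler \cite{Tip}; see \cite{Lar,Min}. Let $((M;N_1,N_2),g)$ be a connected Lorentzian cobordism between non-empty manifolds of dimension $n\geq 2$. If $\Ric(v,v)\ge0$ for all null $v$ and the null generic condition holds, then $M\cong N_1\times[0,1]$.
\end{theorem}

Vacuum metrics satisfy the first hypothesis, so the following question remains.

\begin{qst}\label{Q}
Can a vacuum Lorentzian cobordism join two non-empty connected manifolds of different topology?
\end{qst}

\subsection{Stationary spacetimes}

Let $\HH=\{\psi+iy:y>0\}$ carry the metric $\sigma=(d\psi^2+dy^2)/4y^2$. Write $y=e^{2U}$ and $\mathcal V=1/y$. For a Riemannian metric $\gamma$ on an oriented 3-manifold and a map $\Phi=\psi+iy$ to $\HH$, set
\begin{equation}\label{E:ST}
S=\Ric_\gamma-2\Phi^*\sigma-2\Lambda\mathcal V(\Phi)\gamma,\qquad
T=\tr_\gamma\nabla d\Phi-\tfrac\Lambda2\operatorname{grad}_\sigma\mathcal V,
\end{equation}
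and $F=y^{-2}*_\gamma d\psi$. We allow $\psi$ to be defined only up to additive constants. The $\psi$-component of the equation $T=0$ says that $dF=0$. If $\theta=dt+A$ with $dA=F$, we form the Lorentzian metric
\begin{equation}\label{E:g}
g=-y\,\theta^2+h,\qquad h=y^{-1}\gamma .
\end{equation}
Its Ricci tensor is given by standard formulas \cite{Ger2}, \cite[Chapter 18]{Ste}. With $e_0=y^{-1/2}\partial_t$, the mixed components vanish,
\[\Ric_g(e_0,e_0)=y\Delta_\gamma U+\tfrac1{2y}|d\psi|_\gamma^2,\]
and the horizontal part is $\Ric_\gamma-2\Phi^*\sigma+\Ric_g(e_0,e_0)h$. Hence
\begin{equation}\label{E:red}
S=0,\ T=0\quad\Longrightarrow\quad\Ric(g)=\Lambda g .
\end{equation}

A variation of $(\gamma,\Phi)$ is a pair $(k,v)$ of a symmetric 2-tensor and a section of $\Phi^*T\HH$. We write $\bar k=k-\frac12(\tr k)\gamma$, and $\Lie_V(\gamma,\Phi)=(\Lie_V\gamma,d\Phi(V))$ for a vector field $V$. The contracted Bianchi identity gives $\dv\bar S=-2\sigma(T,d\Phi)$ for every pair $(\gamma,\Phi)$. Thus, for any positive function $Y$, the operator
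\begin{equation}\label{E:B}
\mathcal B(k,v)=Y\dv_\gamma(Y^{-1}\bar k)-4\sigma(v,d\Phi)
\end{equation}
annihilates the variation $Y\cdot(-2S,T)$.

\subsection{Regular ends}\label{S:reg}

The metric $\gamma$ degenerates at a horizon. Better variables there are
\begin{equation}\label{E:G}
G=y\,d\tau^2+y^{-1}\gamma,\qquad \xi=(\psi-\psi_0)/y^2,
\end{equation}
where $\tau$ is an auxiliary coordinate and $\psi_0$ is a constant.

\begin{definition}
A pair $(\gamma,\Phi)$ on $\{0<s<s_0\}\times S^2$ is a regular end if, for some $\kappa>0$ and $\psi_0\in\R$, the fields $G$ and $\xi$ extend to a smooth Riemannian metric and a smooth function on $D^2\times S^2$. Here $D^2$ has the complex coordinate $se^{i\kappa\tau}$.
\end{definition}

\begin{lemma}\label{L:rad}
Let $l\ge2$ and $j\ge0$, and let $s$ be the radius in $\R^l$. An $O(l)$-invariant function on $\R^l\times S^2$ is $C^{j,\alpha}$ if and only if its restriction to $\R\times S^2$ is. An invariant tensor $h+b\,s^2g_{S^{l-1}}$ is $C^{j,\alpha}$ if and only if $h$ and $b$, extended to be invariant under $s\mapsto-s$, are $C^{j,\alpha}$ on $\R\times S^2$ and $b=h(\partial_s,\partial_s)$ at $s=0$. The corresponding norms are locally equivalent.
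\end{lemma}

\begin{proof}
One direction is restriction. For the other, the Cartesian components are sums of terms $f\,\mathsf Y_a$. Here $\mathsf Y_a$ is a spherical harmonic of degree $a$ on $S^{l-1}$, and $f\in C^{j,\alpha}(\R\times S^2)$ has parity $(-1)^a$ in $s$ and satisfies $\partial_s^if|_{s=0}=0$ for $i<a$, $i\le j$. Such a term is $C^{0,\alpha}$. For $j\geq 1$ its derivatives along $\R^l$ have the form
\[(f_s-af/s)\mathsf Y_{a+1}+(f_s+(a+l-2)f/s)\mathsf Y_{a-1},\]
where the second term is absent for $a=0$. These terms, and the derivatives along $S^2$, are of the same kind with $j-1$ in place of $j$. Induction on $j$ finishes the proof.
\end{proof}

Smooth even functions of $s$ are smooth functions of $u=s^2$ \cite{Whi}. So an end is regular exactly when
\begin{equation}\label{E:u}
h=h_0\frac{du^2}{4u}+du\cdot h_1+h_2,\qquad y=uy_1,\qquad\psi=\psi_0+y^2\xi,
\end{equation}
where the functions $h_0>0$, $y_1$, $\xi$, the 1-form $h_1$ and the metric $h_2$ on $S^2$ are smooth in $u\ge0$, and $y_1=\kappa^2h_0$ at $u=0$.

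\begin{lemma}\label{L:Ehl}
If $(\gamma,\Phi)$ is a regular end and $R\in\mathrm{PSL}(2,\R)$ satisfies $R(\psi_0)\ne\infty$, then $(\gamma,R\circ\Phi)$ is a regular end.
\end{lemma}

\begin{proof}
We may assume $\psi_0=0$. Let $R(\zeta)=(a\zeta+b)/(c\zeta+d)$ with $ad-bc=1$ and $d\ne0$. The function $D=|c\Phi+d|^2$ is smooth in $u$ and equals $d^2$ at $u=0$. The new fields are $y/D$, $Dh$ and $b/d+(c|\Phi|^2+d\cdot\psi)/(d\cdot D)$. They satisfy (\ref{E:u}) with $\kappa/d^2$ in place of $\kappa$.
\end{proof}

We next express the equations in the variables (\ref{E:G}), with $\psi_0=0$. Put $K=\partial_\tau$, $e=K/|K|$ and $\beta=d\psi/y=y\,d\xi+2\xi\,dy$, and identify vectors with covectors using $G$. A variation of $(\gamma,\Phi)$ induces
\[\dot G=2\dot U\,e\otimes e+y^{-1}(\dot\gamma-2\dot U\gamma),\qquad\dot\xi=y^{-2}\dot\psi-4\xi\dot U.\]
On functions independent of $\tau$ we have $\Delta_G=y\Delta_\gamma$. Moreover $\Ric_G(e,e)=-\Delta_GU$, and the horizontal part of $\Ric_G$ is $\Ric_\gamma-2dU^2+(\Delta_\gamma U)\gamma$. Substituting, we find that for $\Lambda=0$ the variation $y\cdot(-2S,T)$ induces
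\begin{equation}\label{E:hor}
\begin{split}
\dot G&=-2\Ric_G+\beta\otimes\beta-|\beta|^2G+2y^{-1}|\beta|^2K\otimes K,\\
\dot\xi&=\Delta_G\xi+4\nabla^2\xi(e,e)-2|\beta|^2\xi .
\end{split}
\end{equation}
The coefficient
\[y^{-1}|\beta|^2=y|d\xi|^2+4\xi\langle d\xi,dy\rangle+8\xi^2|\nabla K|^2\]
is not singular at $y=0$. The operator $\Delta_G+4\nabla^2(e,e)$ is the Laplacian on invariant functions of the metric
\begin{equation}\label{E:G8}
h+\kappa^{-2}y\,g_{S^5}\quad\text{on }D^6\times S^2 .
\end{equation}

We will use these variables after rotating the coordinates of $\HH$ about $i$. This changes only the formula for $\mathcal V$, which becomes $(\mu^2+c^2y^2)/y$, where $\mu=c\psi+c_0$ for constants $c,c_0$. The terms of (\ref{E:ST}) containing $\Lambda$ then add to (\ref{E:hor}) the expressions
\begin{equation}\label{E:Lam}
2\Lambda(\mu^2-c^2y^2)G+8\Lambda c^2(y^2G-yK\otimes K),\qquad-4\Lambda c\mu-4\Lambda(\mu^2-c^2y^2)\xi .
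\end{equation}
By Lemma \ref{L:rad}, formulas (\ref{E:hor}) and (\ref{E:Lam}) define smooth maps from $O(2)$-invariant $C^{2,\alpha}$ pairs $(G,\xi)$ to invariant $C^{0,\alpha}$ pairs. Schauder theory applies to $G$ on $D^2\times S^2$ and to $\xi$ on $D^6\times S^2$.

Finally, for $Y=y$ the operator (\ref{E:B}) equals $\dv_G\dot G-\frac12d\tr_G\dot G-y^{-1}\dot\psi\,\beta$. In particular,
\begin{equation}\label{E:BV}
\mathcal B(\Lie_V(\gamma,\Phi))=\Delta_GV+\Ric_G(V)-\beta(V)\beta .
\end{equation}

\subsection{Deformations of the Schwarzschild metric}

Let $\gamma_E$ be the Euclidean metric in the coordinates $x=(x^1,x^2,x^3)$, and let $r=|x|$. The Schwarzschild solution of mass $m>0$ is
\begin{equation}\label{E:Sch}
\gamma_m=\Big(1-\frac{m^2}{4r^2}\Big)^2\gamma_E,\qquad U_m=\log\frac{2r-m}{2r+m},\qquad\psi=0\qquad(r>m/2).
\end{equation}
It has a regular end at $r=m/2$, and the associated metric $G_m$ on $\R^2\times S^2$ is complete and Ricci-flat. The functions $(1+m^2/4r^2)x^j$ are harmonic. Their $G_m$-gradients $X_j$ satisfy
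\[\Delta X_j=0,\qquad X_j=\partial_j+O(r^{-1}),\qquad\nabla X_j=O(r^{-2}).\]
Since $X_j$ has zeros, $\nabla X_j$ does not vanish identically. It lies in the kernel of the Lichnerowicz operator $\Delta_L=\Delta+2\Rm$.

The next lemma is a version of the classical rigidity of static perturbations \cite{RW}. We prove it by linearizing the foliation argument of Israel \cite{Isr}.

\begin{lemma}\label{L:ker}
Let $H$ be an $O(2)$-invariant symmetric 2-tensor on $(\R^2\times S^2,G_1)$ with $\Delta_LH=0$ and $H=O(r^{-1/4})$. Then $H$ is a linear combination of $\nabla X_1,\nabla X_2,\nabla X_3$.
\end{lemma}

\begin{proof}
Schauder estimates give $\nabla^jH=O(r^{-j-1/4})$. The 1-form $\dv H-\frac12d\tr H$ is harmonic and decays, so it vanishes by the maximum principle applied to its squared norm. Thus $H$ solves the linearization of the equations $\Ric_\gamma=2dU^2$, $\Delta_\gamma U=0$.

We first show that $H$ is a Lie derivative. Use $U\in(-\infty,0)$ as the radial coordinate. The field $\partial_U$ is smooth on $\R^2\times S^2$. Subtracting from $H$ the Lie derivative of $G_1$ along $\dot U\partial_U$, we arrange that $\dot U=0$; the resulting tensor is $O(r^{3/4})$. We then remove its mixed radial-angular component by a vector field tangent to the spheres. This field is obtained by integrating an odd smooth function of $s$ from $s=0$, so it is smooth as well. What remains is tangent to a family of metrics
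\[\gamma=z^{-4}dU^2+z^{-2}\mathsf g,\]
where $\mathsf g$ is a $U$-dependent metric on $S^2$. In the background, $z=|\sinh U|$ and $\mathsf g$ is the unit round metric.

Write a prime for $\partial_U$. The equation $\Delta_\gamma U=0$ says $\tr_{\mathsf g}\mathsf g'=0$. The Riccati, Codazzi and Gauss equations then read
\begin{gather*}
z''/z=1+\tfrac12\Delta_{\mathsf g}z^{-2}+\tfrac18|\mathsf g'|^2,\qquad
\dv_{\mathsf g}\mathsf g'=-z^{-2}d_{S^2}(z^2)',\\
K_{\mathsf g}+\Delta_{\mathsf g}\log z=(z')^2-z^2-\tfrac18z^2|\mathsf g'|^2,
\end{gather*}
where $K_{\mathsf g}$ is the Gauss curvature. The first equation linearizes to
\[\dot z''+z^{-2}\Delta_{S^2}\dot z-\dot z=0.\]
At infinity $\dot z/z=O(r^{3/4})$ and $z=O(r^{-1})$. At $s=0$, Lemma \ref{L:rad} and $\dot U=0$ give $\dot z/z=O(s^2)$, while $z=O(s^{-1})$. So $\dot z$ tends to zero at both ends, and $\dot z=0$ by the maximum principle.

Now $\dot{\mathsf g}'$ is trace-free and divergence-free on $S^2$, hence zero. The Gauss equation shows that $\dot{\mathsf g}$ preserves the curvature to first order, so it is a Lie derivative of the round metric. Altogether $H=\Lie_XG_1$ for a smooth invariant field $X$, and $\Delta X=0$ by the first paragraph.

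It remains to identify $X$. The tensor $\nabla^2X$ is a linear expression in $\nabla H$ and $\Rm*X$, and $\Rm=O(r^{-3})$. Integration along rays gives $X=O(r)$, $\partial X=O(1)$ and $\partial^2X=O(r^{-5/4})$. Hence $\partial X$ tends to a constant matrix, which is skew because $H\to0$. After subtracting a rotational Killing field, we have $\partial X=O(r^{-1/4})$. The equation $\Delta X=0$ now gives $\Delta_{\gamma_E}X=O(r^{-9/4})$, so $X=\sum a_j\partial_j+O(r^{-1/4})$ for constants $a_j$. The harmonic field $X-\sum a_jX_j$ decays and therefore vanishes.
\end{proof}

\section{Existence of vacuum $\Spin(1,n)_0$-Lorentzian cobordisms}\label{S:exist}

In this section we answer Question \ref{Q}.

\begin{thm}\label{T:main}
For every $\Lambda\in\R$ and every integer $p\ge1$, there is a connected vacuum $\Spin(1,3)_0$-Lorentzian cobordism
\[\big((M;L(p,1),L(9p,3p+1)),\,g\big)\]
with $\Ric(g)=\Lambda g$. In particular, there is a Ricci-flat one from $S^3$ to $L(9,4)$.
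\end{thm}

Section \ref{S:cross} turns solutions of $S=T=0$ with regular ends into cobordisms. The required solutions are built in Sections \ref{S:crystal}--\ref{S:obs}, and the proof is completed in Section \ref{S:proof}.

\subsection{Crossing the horizons}\label{S:cross}

Let $Q$ be a compact connected oriented 3-manifold bounded by spheres. Suppose that its interior carries a solution of $S=T=0$ with a regular end at each boundary sphere. We use $u$ as the boundary coordinate of $Q$. Near the boundary,
\[F=*_h(4\xi\,d\sqrt y+\sqrt y\,d\xi),\qquad\sqrt y=s\sqrt{y_1}.\]
This form is smooth in $s$ and invariant under $s\mapsto-s$. Hence $F$ is a smooth closed 2-form on $Q$.

\begin{proposition}\label{P:ext}
Let $E\to Q$ be a principal $\R/t_0\Z$-bundle with a connection $\theta'$ of curvature $F$. Divide the components of $\partial E$ in any way into $N_1\sqcup N_2$. Then the union $M$ of $E$ with an external collar carries a metric $g$ for which $((M;N_1,N_2),g)$ is a vacuum Lorentzian cobordism with constant $\Lambda$. The construction is equivariant under any finite group of automorphisms of these data.
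\end{proposition}

\begin{proof}
Over the interior of $Q$, add to $\theta'$ the differential of an invariant function so as to obtain a connection $\theta$ with $\theta=\theta'\pm dy/2\kappa y$ near $\partial E$. We take the upper sign at $N_1$ and the lower sign at $N_2$. The metric (\ref{E:g}) is Einstein by (\ref{E:red}). Near the boundary it equals
\begin{equation}\label{E:EF}
g=-y\,\theta'^2\mp\kappa^{-1}\theta'\,dy+\Big(h-\frac{dy^2}{4\kappa^2y}\Big).
\end{equation}
By (\ref{E:u}) the poles in the bracket cancel. So $g$ is a smooth Lorentzian metric on $E$, and $\partial E$ is null.

We claim that $g$ is real analytic near $\partial E$, up to the boundary. For static metrics this is due to Chru\'sciel \cite{Chr}. To handle the twist we use a complex metric, as in \cite{GH2}. Rescale $t$ so that $\kappa=1$. Near a point of $\partial Q$, choose coordinates $(u,x^1,x^2)$ and write $\theta=dt+A$ with $A$ smooth on $Q$. Put $\zeta=se^{i\tau}$ and
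\[G^c=y(d\tau+iA)^2+h=G+2i(y\,d\tau)A-yA^2 .\]
This tensor is smooth in $(\zeta,x^1,x^2)$ and equals $G$ along $\zeta=0$, so its Laplacian is elliptic near $\zeta=0$. It arises from $g$ by the substitution $\tau=it$. Therefore $\Ric(G^c)=\Lambda G^c$, and $f(u,x)e^{ij\tau}$ is $G^c$-harmonic if and only if $\Box_g(fe^{-jt})=0$.

On a sufficiently small $O(2)$-invariant ball, the Dirichlet problem for $G^c$ is a small perturbation of a Euclidean one and is uniquely solvable. Solve it with the boundary values $x^1,x^2,\zeta,\bar\zeta$. The Laplacian commutes with rotations and with $f\mapsto\overline{f(\bar\zeta,x)}$. The solutions therefore have the form $\tilde x^1,\tilde x^2,\zeta a,\bar\zeta b$, where $\tilde x^j,a,b$ are smooth real functions of $(u,x)$. At the centre, $a$ and $b$ are close to $1$ and $\partial\tilde x/\partial x$ is close to the identity. Pass to the coordinates
\[\tilde u=uab,\qquad\tilde x^1,\ \tilde x^2,\qquad\tilde t=t-\tfrac12\log(a/b).\]
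The functions $\tilde x^j$ and $\sqrt{\tilde u}\,e^{\pm\tilde t}$ solve the wave equation. So the complex metric formed from the new coordinates has harmonic Cartesian coordinates. Its Einstein equation is then an analytic elliptic system, and its components are analytic by Morrey's theorem \cite{Mor}.

Restricting these components to real $\zeta$, we see that in the new coordinates $y_1,A,h_0,h_1,h_2$ are analytic in $(\tilde u,\tilde x)$ up to $\tilde u=0$. Hence (\ref{E:EF}) is analytic, with the fibre coordinate $\tilde t\mp\frac12\log y$. Two small charts of this kind are analytically related, because the functions defining one are harmonic for the analytic complex metric of the other. This proves the claim.

The function $y$, the form $\theta'$ and the generator $\partial_t$ of the circle action are analytic too. Since $\partial_t$ is normal to $\partial E$ and $\theta'(\partial_t)=1$, the vector field dual to $\theta'$ is transverse to $\partial E$. Its flow gives an analytic collar. As $\partial E$ is compact, the Taylor series in the collar coordinate extend $g$ and $y$ to an external collar. The Einstein equation persists there.

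On both sides of $\partial E$ we have $g(\nabla y,\nabla y)=y(4\kappa^2+O(y))$. So for small $\delta>0$ the manifold $M=\{y\ge-\delta\}$ has spacelike boundary. It retracts into the region $y>0$, where we orient time by $\partial_t$. By (\ref{E:EF}), $\nabla y=\mp2\kappa\partial_t$ on $\partial E$. By continuity the timelike field $\nabla y$ is past-directed along $N_1$ and future-directed along $N_2$. Future-directed timelike vectors therefore point inwards along $N_1$ and outwards along $N_2$.
\end{proof}

\subsection{Balanced crystals: the linear model}\label{S:crystal}

We use two configurations of points $\bar P_0,\dots,\bar P_\nu$ in a flat torus $T^2$. Each is invariant under a cyclic group $\Gamma$ of rotations about $\bar P_0=0$.

$\bullet$ \emph{The hexagonal crystal.} The lattice is spanned by $(0,1)$ and $(\sqrt3/2,1/2)$. Here $\nu=3$, the points $\bar P_1,\bar P_2,\bar P_3$ are those of order two, $\Gamma=\Z/6$, and we set $\ell=\sqrt3/4$.

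$\bullet$ \emph{The square crystal.} The lattice is spanned by $(\pm1/2,1/2)$. Here $\nu=1$, $\bar P_1=(0,1/2)$, $\Gamma=\Z/4$, and we set $\ell=1/2$.

In both cases the points lie on the rows $x^1\in\ell\Z$, and each is fixed by the rotation through $\pi$. In $T^3=T^2\times\R/L\Z$, put $P_0=(\bar P_0,d)$ and $P_i=(\bar P_i,0)$ for $i\ge1$. Give these points the weights $n_0=-\nu$ and $n_i=1$. Let $f$ solve $\Delta f=-4\pi\sum n_i\delta_{P_i}$ on $T^3$.

Let $\Sigma_1$ be a small sphere about $P_1$ with outer normal $\mathbf n$. Let $\Sigma_h=\{x^3=L/2\}$ and $\Sigma_v=\{x^1=\ell/2\}$, which are tori with normals $\mathbf n=\partial_3$ and $\mathbf n=\partial_1$. The vectors $e_U=2i$ and $e_\psi=2$ form an orthonormal basis of $T_i\HH=\C$. For a function $\phi$ with values in this plane, let
\[\Theta(\phi)=\langle d\phi\otimes d\phi\rangle-\tfrac12|d\phi|^2\gamma_E\]
be its stress tensor.

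\begin{lemma}\label{L:bal}
Let $\Theta=\Theta(fe_U+Bx^3e_\psi)$, where $B$ is a constant.
\begin{enumerate}
\item For $|d|<L/2$, the number $\int_{\Sigma_1}\Theta(\partial_3,\mathbf n)$ has the sign of $d$.
\item For $d=0$, we have $\int_{\Sigma_h}\Theta_{33}=\frac12|T^2|(B^2-B_0(L)^2)$ for a continuous positive function $B_0$.
\item For $d=0$ and $B=B_0(L)$, the number $\Xi(L)=\int_{\Sigma_v}\Theta_{11}$ is negative for small $L$ and positive for large $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal G\sim1/r$ be the Green function of $T^3$. It is even in $x^3$, so the integral in Item (1) equals
\[-4\pi\,\partial_3\big(f-|x-P_1|^{-1}\big)(P_1)=4\pi\nu\,\partial_3\mathcal G(P_1-P_0).\]
Write $\mathcal G$ as a time integral of the heat kernel. The heat kernel of $T^2$ is positive, and that of $\R/L\Z$ has negative derivative on $(0,L/2)$. Item (1) follows.

Now let $d=0$. For $k$ in the dual lattice of $T^2$, put $\hat n(k)=\sum_j n_je^{-ik\cdot\bar P_j}$. On $\Sigma_h$ we have $\partial_3f=0$, and the Fourier coefficient of $f$ at $k\neq0$ is $2\pi\hat n(k)/(|T^2||k|\sinh(|k|L/2))$. This gives Item (2), with
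\[B_0(L)^2=\frac{4\pi^2}{|T^2|^2}\sum_{k\ne0}\frac{|\hat n(k)|^2}{\sinh^2(|k|L/2)} .\]
The function $\hat n$ is periodic and not identically zero, so $\sum|\hat n(k)|^2/|k|^2$ diverges. Hence
\begin{equation}\label{E:B0}
L^2B_0^2\to\infty\ \text{ as }L\to0,\qquad LB_0^2\to0\ \text{ as }L\to\infty .
\end{equation}

For Item (3), we expand in $(x^2,x^3)$ with frequencies $k=2\pi(a,b/L)$, where $a,b\in\Z$. Let $w_j(a)$ be the sum of $n_ie^{-2\pi\sqrt{-1}\,ax^2}$ over the points in one period of the row $x^1=j\ell$. For the square crystal, $w_j(a)$ is $-2(-1)^j$ for odd $a$ and zero for even $a$. For the hexagonal crystal,
\[w_j(a)=\begin{cases}-2(-1)^{j+aj/2}&a\text{ even},\\-4(-1)^{j/2}&a\text{ odd},\ j\text{ even},\\0&a\text{ odd},\ j\text{ odd}.\end{cases}\]
For $k\ne0$ the coefficient of $f$ is $f_k=\frac{2\pi}{L|k|}\sum_jw_j(a)e^{-|k||x^1-j\ell|}$. Its contribution to $\Xi$ is
\[\frac L2\big(|f_k'|^2-|k|^2|f_k|^2\big)\Big|_{x^1=\ell/2}=-\frac{8\pi^2}L\sum_{i\le0<j}w_i(a)w_j(a)e^{-|k|\ell(j-i)}.\]
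Summing the geometric series gives
\begin{equation}\label{E:Xi}
\Xi(L)=\frac{8\pi^2}L\sum_{a,b\in\Z}J_a\Big(\pi\ell\sqrt{a^2+b^2/L^2}\Big)-\frac12LB_0(L)^2 .
\end{equation}
For the square crystal, $J_a(t)=\cosh^{-2}t$ for odd $a$ and $J_a=0$ for even $a$. For the hexagonal crystal,
\[J_a(t)=\begin{cases}\cosh^{-2}t&a\equiv0\bmod4,\\-\sinh^{-2}t&a\equiv2\bmod4,\\4\cosh^{-2}2t&a\text{ odd}.\end{cases}\]
The term $k=0$ is correctly included, because $|f_0'|$ equals $0$ and $4\pi/L$ in the two cases.

The double sum in (\ref{E:Xi}) is bounded as $L\to0$. So $L\Xi(L)\to-\infty$ by (\ref{E:B0}). As $L\to\infty$, the Riemann sums converge and
\[\Xi(L)\to\frac{8\pi}\ell\sum_a\int_\R J_a\big(\sqrt{\pi^2\ell^2a^2+t^2}\big)\,dt .\]
This is positive for the square crystal. For the hexagonal crystal, the integral with $a=0$ equals $2$. We have $\pi\ell>4/3$, and $\sinh^{-2}t\le5e^{-2t}$ for $t\ge8/3$. So an integral with $a\equiv2\bmod4$ has absolute value at most $\int5e^{-|t|-4|a|/3}dt=10e^{-4|a|/3}$. These bounds add up to $20e^{-8/3}/(1-e^{-16/3})<1.5$, and the limit is again positive.
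\end{proof}

Fix $L_1<L_2$ with $\Xi(L_1)<0<\Xi(L_2)$. We assign to the points $P_i$ the charges
\[q_1=\dots=q_\nu=\cos\omega\,e_U+\sin\omega\,e_\psi,\qquad q_0=\bar q-\nu q_1,\]
where $\bar q\in T_i\HH$, and we put $B=(1+b)B_0(L)$. The parameters of the construction range over the compact six-dimensional set
\[\mathcal A=\{(\bar q,\omega,d,b,L):|\bar q|\le\tfrac12,\ |\omega|\le1,\ |d|\le L_1/8,\ |b|\le\tfrac12,\ L_1\le L\le L_2\}.\]
Notice that $|q_i|\ge1/2$ for all $i$.

\subsection{Gluing in the holes}\label{S:glue}

Let $\eps>0$ be small. Rescaling $g$ multiplies $\Lambda$ by an arbitrary positive number, so we take $\Lambda\in\{0,\eps^3,-\eps^3\}$. All fields and choices below are $\Gamma$-invariant. Constants $C$ are independent of $\eps$ and of the point of $\mathcal A$.

\emph{The approximate solution.} Let $r_i$ be the distance to $P_i$, and let $\rho=\min r_i$. Fix $r_0$ so small that the balls $\{r_i\le2r_0\}$ are embedded and disjoint, lie in $|x^3|<L_1/4$, and miss $\Sigma_v$. Let $\eta_i$ be a radial cut-off function supported in the $i$-th ball and equal to one on $D_i=\{r_i\le r_0\}$. From now on $\Sigma_1=\{r_1=r_0/2\}$. Put
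\[m_i=\eps|q_i|,\qquad Q=T^3\setminus\bigcup_i\{r_i<m_i/2\}.\]
Let $R_i$ be the rotation of $\HH$ about $\sqrt{-1}$ that takes $-e_U$ to $q_i/|q_i|$. On $\{r_i\le2r_0\}$ define
\[\gamma_0=\gamma_E+\eta_i(\gamma_{m_i}-\gamma_E),\qquad\Phi_0=R_i\big(\sqrt{-1}\,e^{2\eta_iU_{m_i}}\big).\]
Elsewhere put $\gamma_0=\gamma_E$ and $\Phi_0=\sqrt{-1}+\eps BL\,\varsigma(x^3/L)e_\psi$. Here $\varsigma$ is a fixed smooth function that vanishes on $[-1/4,1/4]$ and satisfies $\varsigma(t+1)=\varsigma(t)+1$. Like all maps $\Phi$ below, $\Phi_0$ is defined on the infinite cyclic cover of $Q$ and increases by the real constant $\eps BLe_\psi$ under $x^3\mapsto x^3+L$.

\emph{Function spaces.} Near $P_i$ we use the variables $(G,\xi)$ of Section \ref{S:reg}, formed from $R_i^{-1}\Phi$. For a variation $w=(k,v)$ of $(\gamma_0,\Phi_0)$, let $\|w\|_{j,\delta}$ be the supremum of the following quantities.

$\bullet$ For each $x$ with $r_i(x)\ge m_i$ for all $i$: the $C^{j,\alpha}$ norm of the Euclidean components of $\rho(x)^\delta w$ on the ball of radius $\rho(x)/4$ about $x$, with lengths measured in units of $\rho(x)$.

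$\bullet$ For each $i$: the $C^{j,\alpha}$ norm of $m_i^\delta(\dot G,\dot\xi)$ on the compact 4-manifold $\{r_i\le2m_i\}$ with the metric $G_{m_i}$, with derivatives and distances measured in units of $m_i$.

We use the same norms for vector fields.

For small $w$ define a pair $\Exp(w)$ as follows. On $D_i$, add $w$ to $(\gamma_0,\Phi_0)$ in the variables $(G,\xi)$. Where $\rho\ge2r_0$, add it in the variables $(\gamma,\Phi)$. In between, take the convex combination of the two resulting pairs $(\gamma,\Phi)$ with weights $\eta_i$ and $1-\eta_i$. The derivative of $\Exp$ at $0$ is the identity.

\emph{The gauge.} Given $(\gamma,\Phi)$, put
\[Y=\prod_i(\operatorname{Im}R_i^{-1}\Phi)^{\eta_i},\qquad G=Yd\tau^2+Y^{-1}\gamma.\]
This extends to all of $Q$ the metrics $G$ already defined on the $D_i$. Let $G_0$ correspond to $(\gamma_0,\Phi_0)$, and let $W=\tr_G(\nabla^G-\nabla^{G_0})$ be the DeTurck vector field. It has no $\tau$-component. It contains no derivatives of $\Phi$, because $\Delta_Gx^j=Y\Delta_\gamma x^j$.

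Fix a smooth function $\vartheta\ge0$ of integral one, supported in $|x^3|<L_1/4$ and outside all the balls $\{r_i\le2r_0\}$ for all parameters. Put
\[\mathfrak m(W)=\int\vartheta\,dx^3(W),\qquad Z=\frac{\vartheta\,\partial_3}{\int\vartheta^2},\qquad V=W-\mathfrak m(W)Z,\]
so that $\mathfrak m(V)=0$. The gauge-fixed operator is
\begin{equation}\label{E:P}
\mathcal P(\gamma,\Phi)=Y\cdot(-2S,T)+\Lie_V(\gamma,\Phi).
\end{equation}
Its principal part is $Y\Delta_\gamma$ on every component.

Let $P(w)=(d_w\Exp)^{-1}\mathcal P(\Exp w)$, and let $\mathsf L$ be the derivative of $P$ at $0$. On $D_i$ the approximate solution is exactly Schwarzschild. So there, up to the terms coming from (\ref{E:Lam}), the operator $\mathsf L$ is the direct sum of $\Delta_L$ and the Laplacian of (\ref{E:G8}). On compact subsets of $T^3\setminus\{P_i\}$, it converges as $\eps\to0$ to
\[\mathsf L_0(k,v)=\big(\Delta k-\mathfrak m(\dv\bar k)\Lie_Z\gamma_E,\ \Delta v\big).\]
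Outside the $D_i$ the approximate solution is $O(\eps)$-close to the flat one, so
\begin{equation}\label{E:err}
\|P(0)\|_{0,9/4}\le C\eps .
\end{equation}
On each rescaled region in the definition of the norms, $P$ is a smooth map with uniform bounds; near the ends this was shown in Section \ref{S:reg}. Since $\rho\ge\eps/4$, it follows that
\begin{equation}\label{E:quad}
\|P(w)-P(w')-\mathsf L(w-w')\|_{0,9/4}\le C\eps^{-1/4}(\|w\|+\|w'\|)\|w-w'\|
\end{equation}
as long as $\eps^{-1/4}(\|w\|+\|w'\|)$ is small. Here $\|\cdot\|=\|\cdot\|_{2,1/4}$.

\emph{The obstruction space.} On $D_i$ we integrate against the volume of $G_{m_i}$ per unit of $\tau$. Let $H_i$ be the product of $\nabla X_3$ with a fixed non-negative function of $r_i/m_i$ that has compact support in $(1,\infty)$, normalized by
\begin{equation}\label{E:norm}
\int\langle H_i,\nabla X_3\rangle=1 .
\end{equation}
Then $|H_i|\le C\eps^{-2}$. We regard $H_i$ as the variation $(\dot G,\dot\xi)=(H_i,0)$.

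Let $\lambda=(\lambda_0,\dots,\lambda_\nu)$ with $\lambda_1=\dots=\lambda_\nu$. Let $c=(c',c'')$ consist of a constant $\Gamma$-invariant symmetric tensor $c'$ and a vector $c''\in T_i\HH$. The tensor $c'$ is diagonal with $c'_{11}=c'_{22}$, so the pairs $(\lambda,c)$ form a six-dimensional space. Let $\mathcal X$ be the space of invariant $C^{2,\alpha}$ variations that satisfy the six conditions
\[\int\langle\dot G,H_i\rangle=0,\qquad\int\vartheta w=0.\]

\begin{lemma}\label{L:flat}
Let $w$ be an invariant variation on $T^3\setminus\{P_i\}$ with $w=O(\rho^{-1/4})$, $\mathsf L_0w=\vartheta c$ and $\int\vartheta w=0$. Then $w=0$ and $c=0$. The same holds for each of the components $k$ and $v$ separately.
\end{lemma}

\begin{proof}
The singularities are removable, and integration over $T^3$ gives $c=0$. Thus $v$ is constant, hence zero. Taking the divergence of the trace-reversed equation for $k$ shows that $\dv\bar k-\mathfrak m(\dv\bar k)Z$ is harmonic. This field is therefore constant. It is vertical by invariance and is annihilated by $\mathfrak m$, so it vanishes. Integrating it over $T^3$ gives $\mathfrak m(\dv\bar k)=0$. So $k$ is harmonic, hence zero.
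\end{proof}

\begin{lemma}\label{L:lin}
For small $\eps$, the map $(w,\lambda,c)\mapsto\mathsf Lw-\sum\lambda_iH_i-\vartheta c$ is an isomorphism from $\mathcal X\oplus\R^6$ onto the invariant $C^{0,\alpha}$ variations, and
\[\|w\|_{2,1/4}+\eps^{1/4}|\lambda|+|c|\le C\Big\|\mathsf Lw-\sum\lambda_iH_i-\vartheta c\Big\|_{0,9/4}.\]
\end{lemma}

\begin{proof}
Suppose that the estimate fails. Then along a sequence with $\eps\to0$ and convergent parameters, the left side equals one and the right side tends to zero. We take subsequential $C^2_{\rm loc}$ limits in three regions.

On $T^3\setminus\{P_i\}$, Lemma \ref{L:flat} shows that $w\to0$ and $c\to0$.

At $P_i$, rescale lengths by $1/m_i$. Then $m_i^{1/4}w$ converges to a pair $(H,\dot\xi)=O(r^{-1/4})$ on $(\R^2\times S^2,G_1)$. The function $\dot\xi$ is harmonic for (\ref{E:G8}), so it vanishes. The tensor $\Delta_LH$ is the rescaled $H_i$ multiplied by $\lim m_i^{1/4}\lambda_i$. Pair this equation with $\nabla X_3$ and integrate by parts. The boundary terms are $O(r^{-5/4})$, so $m_i^{1/4}\lambda_i\to0$ by (\ref{E:norm}). By Lemma \ref{L:ker} and invariance under the rotation through $\pi$, the tensor $H$ is a multiple of $\nabla X_3$. The conditions defining $\mathcal X$ then give $H=0$.

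If $\sup\rho^{1/4}|w|$ does not tend to zero, it is therefore nearly attained at points with $\rho\to0$ and $\rho/\eps\to\infty$. Rescaling by this value of $\rho$ produces a non-zero harmonic function on $\R^3\setminus\{0\}$ that is bounded by $Cr^{-1/4}$. No such function exists.

Thus $\sup\rho^{1/4}|w|\to0$. The rescaled Schauder estimates give $\|w\|_{2,1/4}\to0$, which is a contradiction.

It remains to compute the index. Collapse the circles of $Q\times S^1$ and the 5-spheres of $Q\times S^5$ over $\partial Q$, to obtain two closed manifolds. Extend over $Q$ the splitting of $\Phi_0^*T\HH$ that is used on the $D_i$. By Lemma \ref{L:rad}, a variation is then an invariant tensor on the first manifold together with an invariant function on the second. In this description $\mathsf L$ is a compact perturbation of a sum of two Laplacians, so it has index zero. The map in the statement also has index zero, and it is injective.
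\end{proof}

By (\ref{E:err}), (\ref{E:quad}) and Lemma \ref{L:lin}, the contraction principle gives, for small $\eps$ and every point of $\mathcal A$, a pair $(\gamma,\Phi)=\Exp(w)$ with $w\in\mathcal X$ and
\begin{equation}\label{E:sol}
\mathcal P(\gamma,\Phi)=\sum\lambda_iH_i+\vartheta c,\qquad\|w\|_{2,1/4}+\eps^{1/4}|\lambda|+|c|\le C\eps .
\end{equation}
We have used that $\Exp$ is affine, in the relevant variables, on the supports of $H_i$ and $\vartheta$. Elliptic regularity, applied alternately on $D^2\times S^2$ and $D^6\times S^2$ by means of Lemma \ref{L:rad}, shows that $G$ and $\xi$ are smooth. So $(\gamma,R_i^{-1}\Phi)$ has a regular end at $P_i$.

For fixed $\eps$, the solution depends continuously on the point of $\mathcal A$. Indeed, the manifolds $Q$ for nearby parameters are identified by a smooth family of equivariant diffeomorphisms that are homotheties near the ends, and the contractions then form a continuous family.

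\begin{lemma}\label{L:lim}
As $\eps\to0$, uniformly on $\mathcal A$ and in $C^2_{\rm loc}$ away from the points $P_i$,
\[\gamma=\gamma_E+o(\eps),\qquad\Phi=\sqrt{-1}+\eps\phi+o(\eps),\qquad c''=4\pi\eps\bar q+o(\eps).\]
Here $\phi-Bx^3e_\psi$ is periodic, $\int\vartheta\phi=0$, and $\Delta\phi=-4\pi\sum q_i\delta_{P_i}+4\pi\bar q\,\vartheta$.
\end{lemma}

\begin{proof}
By (\ref{E:sol}), along any sequence with $\eps\to0$ and convergent parameters, the quantities $(\gamma-\gamma_E)/\eps$, $(\Phi-\sqrt{-1})/\eps$ and $c/\eps$ have subsequential limits $k$, $\phi$ and $c_\infty$. These satisfy $\mathsf L_0(k,\phi)=\vartheta c_\infty$ away from the $P_i$, and $\int\vartheta(k,\phi)=0$.

Since $\gamma_0-\gamma_E=O(\eps^2)$ locally, we have $k=O(\rho^{-1/4})$. So $k=0$ by Lemma \ref{L:flat}. Since $U_m=-m/r+O(m^3/r^3)$, we have $\phi=q_i/r_i+O(r_i^{-1/4})$ near $P_i$. Hence $\Delta\phi=-4\pi\sum q_i\delta_{P_i}+\vartheta c_\infty''$, and integration gives $c''_\infty=4\pi\bar q$. The limits are thus unique, and they depend continuously on the parameters.
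\end{proof}

\subsection{Vanishing of the obstructions}\label{S:obs}

We now choose the parameters so that (\ref{E:sol}) gives $S=T=0$. Using Euclidean traces, normals and areas, define
\[I_1=\int_{\Sigma_1}\bar S(\partial_3,\mathbf n),\qquad I_h=\int_{\Sigma_h}\bar S_{33},\qquad I_v=\int_{\Sigma_v}\bar S_{11}.\]

\begin{lemma}\label{L:Bia}
For small $\eps$, if $c''=0$ and $I_1=I_h=I_v=0$, then $S=0$ and $T=0$.
\end{lemma}

\begin{proof}
By (\ref{E:P}) and (\ref{E:sol}),
\begin{equation}\label{E:res}
Y\cdot(-2S,T)=\sum\lambda_iH_i+\vartheta c-\Lie_V(\gamma,\Phi).
\end{equation}
So $\mathcal B$ annihilates the right side. With $(\gamma,\Phi)$ regarded as coefficients, this is a linear equation for $(V,\lambda,c')$, elliptic in $V$. The conditions $I_1=I_h=I_v=0$ and $\mathfrak m(V)=0$ are linear in $(V,\lambda,c')$ too. We show that this linear system has only the zero solution.

Otherwise, take solutions with $\eps\to0$, convergent parameters, and $\|V\|_{2,5/4}+|\lambda|+|c'|=1$. Consider first a limit $(V_\infty,c_\infty')$ on $T^3\setminus\{P_i\}$. The trace reversal $\bar\Pi$ of
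\[\Pi=\vartheta c'_\infty-\Lie_{V_\infty}\gamma_E\]
is divergence-free, and its three fluxes corresponding to $I_1,I_h,I_v$ vanish. Near $P_i$ the field $V_\infty$ is harmonic, invariant and $O(r_i^{-5/4})$. It therefore equals $a_i\partial_3/r_i$ plus a smooth field. There we have
\[\bar\Pi(\partial_3,\cdot)=-\nabla\big(dx^3(V_\infty)\big)-\operatorname{curl}(V_\infty\times\partial_3),\]
whose flux through a small sphere about $P_i$ is $4\pi a_i$. Thus $a_1=0$. By symmetry $a_i=0$ for all $i\ge1$, and the divergence theorem gives $a_0=0$.

So $V_\infty$ is smooth on $T^3$. The fluxes of $\bar\Pi$ through parallel tori agree, and hence $\int_{T^3}\bar\Pi_{33}=\int_{T^3}\bar\Pi_{11}=0$. But $\int_{T^3}\Pi=c'_\infty$. By invariance the trace reversal of $c'_\infty$ vanishes, so $c'_\infty=0$. Now $V_\infty$ is constant and vertical with $\mathfrak m(V_\infty)=0$, so $V_\infty=0$.

On $D_i$, formula (\ref{E:BV}) and the bound on $w$ in (\ref{E:sol}) give
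\begin{equation}\label{E:Vin}
\Delta V=\lambda_i\dv H_i+O(\eps r_i^{-7/2}),
\end{equation}
where the operators are those of $G_{m_i}$ and we have used $\tr H_i=0$. Pair (\ref{E:Vin}) with the bounded harmonic field $X_3$ and integrate over $r_i\le r_0/2$. The left side becomes a boundary term at $r_i=r_0/2$, which tends to zero because $V_\infty=0$. By (\ref{E:norm}), the right side gives $-\lambda_i+O(\eps^{1/2})$. Hence $\lambda\to0$.

After rescaling by $1/m_i$, any limit of $m_i^{5/4}V$ is a decaying harmonic field for $G_1$, so it vanishes. At intermediate scales, any limit is harmonic on $\R^3\setminus\{0\}$ and bounded by $Cr^{-5/4}$, so it vanishes too. As in Lemma \ref{L:lin}, the Schauder estimates now give $\|V\|_{2,5/4}\to0$, a contradiction. Thus the right side of (\ref{E:res}) is zero.
\end{proof}

\begin{proposition}\label{P:sol}
Fix one of the two crystals, an integer $p\ge1$, and the sign of $\Lambda$. There are $\eps>0$, a point of $\mathcal A$, and a $\Gamma$-invariant solution of $S=T=0$ on the interior of $Q$ with regular ends, such that
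\begin{equation}\label{E:flux}
\int_{\Sigma_1}F=p\,t_0,\qquad\int_{\Sigma_h}F=3Nt_0
\end{equation}
for some $t_0>0$ and some positive integer $N$.
\end{proposition}

\begin{proof}
Using the solutions (\ref{E:sol}), define a continuous map $\mathcal O_{\eps,N}:\mathcal A\to\R^6$ by
\[\mathcal O_{\eps,N}=\Big(\frac{c''}\eps,\ \frac1\eps\int_{\Sigma_1}F-\frac p{3N\eps}\int_{\Sigma_h}F,\ -\frac{I_1}{2\eps^2},\ -\frac{I_h}{2\eps^2},\ -\frac{I_v}{2\eps^2}\Big).\]
The linearized Einstein tensor of $\gamma_E$ is a constant multiple of $\epsilon_{iab}\epsilon_{jcd}\partial_a\partial_ck_{bd}$. Each of its columns is a curl and has no flux through a closed surface. By Lemma \ref{L:lim}, the remaining part of $\bar S$ is $-2\eps^2\Theta(\phi)+o(\eps^2)$. Also $F/\eps\to2*d\langle\phi,e_\psi\rangle$.

So $\mathcal O_{\eps,N}$ converges uniformly to a map $\mathcal O_N$ as $\eps\to0$. As $N\to\infty$, the maps $\mathcal O_N$ converge uniformly to
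\[\mathcal O=\Big(4\pi\bar q,\ -8\pi\sin\omega,\ \int_{\Sigma_1}\Theta(\phi)(\partial_3,\mathbf n),\ \int_{\Sigma_h}\Theta(\phi)_{33},\ \int_{\Sigma_v}\Theta(\phi)_{11}\Big).\]
When $\bar q=0$, we have $\phi=fq_1+Bx^3e_\psi$ up to a constant. By Lemma \ref{L:bal}, the five equations $\mathcal O=0$ successively force $\bar q=0$, $\omega=0$, $d=0$, $b=0$ and $\Xi(L)=0$.

Deform $\mathcal O$ by multiplying, in its $j$-th entry, the first $j-1$ of the variables $\bar q,\omega,d,b$ by $t\in[0,1]$. The same successive argument shows that no zero appears on $\partial\mathcal A$. At $t=0$, the first entry is $4\pi\bar q$, and each other entry has opposite constant signs on the two faces belonging to its own variable. Hence $\mathcal O$ has degree $\pm1$.

Fix $N$ so large that $\mathcal O_N$ has the same degree and that, at its zeros, $\omega$ is small enough to make
\[\int_{\Sigma_h}\partial_3\langle\phi,e_\psi\rangle=|T^2|B+\sin\omega\int_{\Sigma_h}\partial_3f\]
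positive. The second entry of $\mathcal O_N$ then shows that $\sin\omega>0$ at these zeros.

For small $\eps$, the map $\mathcal O_{\eps,N}$ has a zero, and this zero is close to the compact zero set of $\mathcal O_N$. There (\ref{E:flux}) holds with $t_0>0$, and $S=T=0$ by Lemma \ref{L:Bia}. Moreover, every $q_i$ has a non-zero $e_\psi$-component. So the geodesic ray in the direction $q_i$ ends at a point $R_i(0)\ne\infty$. By Lemma \ref{L:Ehl}, all ends of $(\gamma,\Phi)$ are regular.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}\label{S:proof}

Apply Proposition \ref{P:sol} to the hexagonal crystal, and consider the subgroup $\Z/3\subset\Gamma$. It fixes $P_0$ and permutes $P_1,P_2,P_3$ cyclically. The quotient $Q'=Q/(\Z/3)$ is homeomorphic to $S^2\times S^1$ with two open balls removed. The image of $\Sigma_1$ and a sphere $S^2\times\{\mathrm{pt}\}$ form a basis of $H_2(Q';\Z)$, and $\Sigma_h$ covers the latter sphere three times.

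Let $E$ be the pullback to $Q$ of the principal $\R/t_0\Z$-bundle over $Q'$ with degrees $p$ and $N$ on this basis. We have $H^2(Q;\R)^{\Z/3}=H^2(Q';\R)$, so (\ref{E:flux}) shows that $[F]/t_0$ is the real Euler class of $E$. Give $E$ an equivariant smooth structure. By averaging, it has a $\Z/3$-invariant connection with curvature $F$.

The natural action of $\Z/3$ on $E$ is trivial on the fibres over fixed points. Compose its generator with the translation of the fibres by $t_0/3$. The new action is free, and it preserves the connection and the orientation.

Apply Proposition \ref{P:ext}, declaring the boundary components at $P_1,P_2,P_3$ to be initial and the one at $P_0$ to be final. Let $M$ be the quotient of the resulting spacetime by $\Z/3$. It is a connected vacuum Lorentzian cobordism, and rescaling gives the prescribed value of $\Lambda$. The manifold $E$ is parallelizable, because it is a principal circle bundle over an orientable 3-manifold. Since the covering has odd degree, the transfer shows that $w_2(M)=0$. Thus $M$ is spin.

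The initial boundary of $M$ is a circle bundle of degree $p$ over $S^2$, which is $L(p,1)$. By Stokes' theorem, $E$ has degree $-3p$ over the sphere about $P_0$. So the final boundary is a quotient of $L(3p,1)=S^3/(\Z/3p)$ by $\Z/3$.

The generator of this action covers a rotation of order three. By averaging, it preserves a connection whose curvature is a multiple of the round area form. It is therefore induced by a unitary matrix $\operatorname{diag}(z_1,z_2)$, where $z_2/z_1$ and $z_1^{3p}$ are primitive cube roots of unity. After inverting the matrix if necessary and multiplying it by an element of $\Z/3p$, we have
\[z_1=e^{2\pi i/9p},\qquad z_2=z_1^{1\pm3p}.\]
The quotient is $L(9p,1\pm3p)$. Since $(1+3p)(1-3p)\equiv1\bmod9p$, both signs give $L(9p,3p+1)$. \qed

\begin{remark}
Causality and genericity. The orbits of $\partial_t$ in the region $y>0$ are closed timelike curves, as Geroch's theorem requires. In the two collars $y<0$, the function $y$ has timelike gradient and there is no causality violation. The hypersurfaces $y=0$ are compact Cauchy horizons. They are Killing horizons, and the generic condition fails along their generators. This is how Theorem \ref{T:Tip} is avoided. We make no claim of stability.
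\end{remark}

\subsection{Corollary in higher dimensions}\label{S:cor}

Mess \cite{Mes} proved that a compact connected flat $(2+1)$-spacetime that is oriented and time-oriented and has non-empty spacelike boundary is a product. Together with Theorem \ref{T:main}, this determines the dimensions $n\geq 2$ in which Ricci-flat topology change occurs.

\begin{cor}
Let $n\ge2$. There is a connected Ricci-flat $\Spin(1,n)_0$-Lorentzian cobordism between two non-empty connected $n$-manifolds that are not homotopy equivalent if and only if $n\ge3$.
\end{cor}

\begin{proof}
For $n=2$, Ricci-flat metrics are flat and Mess's theorem applies. For $n\ge3$, take the product of the cobordism from $S^3$ to $L(9,4)$ with a flat torus $T^{n-3}$. The two boundary components have fundamental groups $\Z^{n-3}$ and $\Z/9\times\Z^{n-3}$.
\end{proof}

\section{The selection rule for spherical universes}\label{S:spheres}

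Theorem \ref{T:GH} says that 3-spheres can only be created or destroyed in pairs. The field equations impose no further restriction.

\begin{thm}
Let $\Lambda\in\R$, and let $N_1$ and $N_2$ be disjoint unions of $k_1$ and $k_2$ copies of $S^3$, where $k_1+k_2>0$. The following conditions are equivalent.
\begin{enumerate}
\item There is a $\Spin(1,3)_0$-Lorentzian cobordism from $N_1$ to $N_2$.
\item $k_1\equiv k_2\bmod2$.
\item There is a connected vacuum $\Spin(1,3)_0$-Lorentzian cobordism from $N_1$ to $N_2$ with constant $\Lambda$.
\end{enumerate}
\end{thm}

\begin{proof}
The implication $(3)\Rightarrow(1)$ is clear. The implication $(1)\Rightarrow(2)$ follows from Theorem \ref{T:GH}, since $\hat\chi_{\Z/2}(S^3)=1$.

Suppose that $k_1+k_2=2j$. Apply Proposition \ref{P:sol} to the square crystal with $p=1$, and lift the solution to $T^2\times\R$. The fields $\gamma$, $y$ and $d\psi$ are invariant under the screw motion
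\[(x^1,x^2,x^3)\mapsto(-x^1,-x^2,x^3+jL).\]
They descend to a manifold $Q_j$, which is the complement of $2j$ balls in the oriented torus bundle over $S^1$ with monodromy $-1$.

The first integral cohomology group of this torus bundle is generated by the class of the fibration. By duality, $H_2(Q_j;\Z)$ is generated by $\Sigma_h$ and the boundary spheres. By (\ref{E:flux}) and Stokes' theorem on $Q$, the periods of $F/t_0$ on these surfaces are $3N$ and $\pm1$. So $F$ is the curvature of a principal $\R/t_0\Z$-bundle over $Q_j$. The total space is connected and parallelizable, and its boundary consists of $2j$ copies of $S^3$. Proposition \ref{P:ext} allows us to declare any $k_1$ of them to be initial and the remaining $k_2$ to be final. Rescaling gives the prescribed $\Lambda$.
\end{proof}

\end{document}
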